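\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\un}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Persistence and westward drift of nonlinear oceanic eddies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nonlinearity protects intense oceanic eddies from dispersion into Rossby waves. In the quasi-geostrophic shallow water equation on the betaplane, linear waves disperse in a time of order $1/\beta$. We show that for small $\beta$, every bounded and localized anomaly of potential vorticity of one sign survives up to times of order $\beta^{-1}|\log\beta|$, and carries its water westwards at the speed of long Rossby waves. No symmetry, smoothness or stability is assumed. Radial monotone eddies also keep their shape, and for a dense class of them this holds up to times $\beta^{-1-\alpha}$, for any $\alpha<1/3$. The results are transferred to the nonlinear Saint-Venant system with a zonal current, for ill-prepared data. The main tool is a weighted norm whose weight depends on the absolute potential vorticity of each particle.
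\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the longevity of oceanic eddies. These vortices can be followed for months or years, although linear Rossby waves of the same size disperse within weeks. In \cite{CGPS}, Cheverry, Gallagher, Paul and Saint-Raymond exhibited a linear mechanism by which a zonal current traps Rossby waves, and they compared the linear and nonlinear dynamics when the coupling is very weak. Observed eddies lie in the opposite regime, since they rotate much faster than they travel. Physicists have long argued that this strong nonlinearity is itself the cause of their persistence. Our purpose is to prove that it is, and to derive the law of motion of the eddy.

\subsection{Physical observations}
Satellite altimetry \cite{CSS} brings out three features of mid-latitude eddies.
\begin{itemize}
\item They are {\bf nonlinear monopoles}: their swirl velocity exceeds their translation speed, so that they transport water.
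\item They {\bf drift westwards}, approximately at the speed of long Rossby waves.
\item They are slightly {\bf deflected}, cyclones towards the pole and anticyclones towards the equator.
\end{itemize}
The heuristic explanation is as follows. Rossby waves are generated by meridional displacements of the fluid. Inside an intense vortex these displacements oscillate rapidly, so their effect should average out. This argument says nothing of the periphery of the vortex, where rotation is slow, where fluid is exchanged with the surrounding ocean, and where a nonlinear wake is formed. The mathematical problem is to control that region.

\subsection{The model}
We start from the scaled {\bf Saint-Venant system with Coriolis force} of \cite{CGPS}. It governs the fluctuations $(\eta,\mathsf u)(\mathsf t,\mathsf x)$ of height and velocity around a zonal current $\bar u=(\bar u_1(\mathsf x_2),0)$:
\begin{equation}\label{SV}
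\begin{aligned}
&\p_{\mathsf t}\eta+\frac1\e\dv\mathsf u+\bar u\cdot\nabla\eta+\e^2\dv(\eta\mathsf u)=0,\\
&\p_{\mathsf t}\mathsf u+\frac1{\e^2}b\,\mathsf u^\perp+\frac1\e\nabla\eta+\bar u\cdot\nabla\mathsf u+\mathsf u\cdot\nabla\bar u+\e^2\mathsf u\cdot\nabla\mathsf u=0 .
\end{aligned}
\end{equation}
Here $\mathsf x\in\R^2$ and $\mathsf u^\perp=(-\mathsf u_2,\mathsf u_1)$. The current $\bar u_1$ and the Coriolis parameter $b=b(\mathsf x_2)$ are smooth. The eddy is placed at the origin, in the northern hemisphere, and we set
$$
b_0:=b(0)>0,\qquad b_1:=b'(0)>0,\qquad c_R:=b_1/b_0^2 .
$$

\subsection{Orders of magnitude and scaling}
An eddy has the size of the Rossby radius, which is of order $\e$ in these units. To keep the nonlinearity at leading order we write
$$
(\eta,\mathsf u)(\mathsf t,\mathsf x)=\e^{-2}(h,v)(s,z),\qquad s=\frac{\mathsf t}\e,\qquad z=\frac{\mathsf x-\mathsf t\,\bar u_1(0)e_1}\e .
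$$
With $W(z_2):=\bar u_1(\e z_2)-\bar u_1(0)$, the system (\ref{SV}) becomes
\begin{equation}\label{SVe}
\begin{aligned}
&\p_sh+\frac1\e\dv v+W\p_1h+\dv(hv)=0,\\
&\p_sv+\frac1\e\bigl(b(\e z_2)v^\perp+\nabla h\bigr)+W\p_1v+W'v_2e_1+v\cdot\nabla v=0 .
\end{aligned}
\end{equation}
The {\bf potential vorticity} of the current, and its anomaly, are
\begin{equation}\label{PV}
B(z_2):=\frac{b(\e z_2)}\e-W'(z_2),\qquad Q^\e:=\frac{\curl v+B}{1+\e h}-B .
\end{equation}
As $\e\to0$ one obtains the quasi-geostrophic, or Charney-Hasegawa-Mima, equation
\begin{equation}\label{QG0}
\p_sQ+\nabla^\perp\psi\cdot\nabla Q+b_1\p_1\psi=0,\qquad(\Delta-b_0^2)\psi=Q ,
\end{equation}
whose long linear waves travel westwards at speed $c_R$. For an eddy of amplitude $A$ we finally set
\begin{equation}\label{scaling}
Q(s,z)=A\,q(t,x),\qquad t=As,\qquad x=b_0z,\qquad\beta:=\frac{b_1}{Ab_0},
\end{equation}
which leads to
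\begin{equation}\label{QG}
\p_tq+u\cdot\nabla q+\beta u_2=0,\qquad u=-\nabla^\perp\varphi,\qquad\varphi=Gq:=(1-\Delta)^{-1}q .
\end{equation}
The function $\varphi$ is the depression of the free surface, and $\beta$ is the ratio of the wave speed to the swirl velocity. Typical values of $2$ and $20\ {\rm cm\,s}^{-1}$ give $\beta\sim0.1$. The {\bf turnover time} is now $1$, and the {\bf dispersion time} is $1/\beta$. Indeed, by stationary phase, solutions of the linearized equation with data in $L^2$ satisfy
\begin{equation}\label{lindecay}
\|\varphi(t)\|_{L^\infty}\to0\quad\mbox{as}\quad\beta t\to\infty .
\end{equation}
We are therefore interested in times $t\gg1/\beta$, on which the last term of (\ref{QG}) is not a small perturbation.

\subsection{Global well-posedness}
For $q_0\in L^1\cap L^\infty(\R^2)$, equation (\ref{QG}) has a unique global solution in the sense of Yudovich. Its velocity generates a measure preserving flow $\Phi_t$, along which $q+\beta x_2$ is constant (see Appendix \ref{facts}). The transformation $q\mapsto-q(t,x_1,-x_2)$ preserves (\ref{QG}) and exchanges cyclones and anticyclones, so we only discuss cyclones. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$. We always assume $0<\beta\le1/2$.

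\section{Main results and strategy of the proofs}

\begin{Def}
A monopole is a nonzero function $\omega_0\ge0$ in $L^\infty(\R^2)$ such that $\int(1+|x|^2)\omega_0<\infty$. We choose the origin so that $\int x\,\omega_0=0$, and we set $\Gamma:=\int\omega_0$.
\end{Def}

Given an initial datum $q_0=\omega_0+\rho_0$, with $\rho_0\in L^1\cap L^\infty$ of arbitrary sign, we decompose the solution of (\ref{QG}) as
\begin{equation}\label{split}
q(t)=\omega(t)+\rho(t),\qquad\omega(t):=\omega_0\circ\Phi_t^{-1}.
\end{equation}
Thus $\omega(t)$ is a rearrangement of $\omega_0$ which marks the water of the initial eddy, and $\rho(t)$ is the wave field.

\subsection{Statement of the main results}
The first theorem applies to all monopoles.

\begin{Thm}[General monopoles]\label{general}
There is an absolute constant $C_0$ such that the following holds for any monopole $\omega_0$ and all $t\ge0$. The constants $C$ depend only on $\omega_0$, and on $r$ in (2) and (3).
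\begin{enumerate}
\item {\rm Persistence.} If $\|\rho_0\|_2\le1$, then
$$
\|\rho(t)\|_2\le C\bigl(\|\rho_0\|_2+\beta^{1/4}\bigr)e^{C_0\beta t}
$$
and
$$
\sup_x\varphi(t,x)\ge\frac{\langle\omega_0,G\omega_0\rangle}\Gamma-C\bigl(\|\rho_0\|_2+\beta^{1/4}\bigr)e^{C_0\beta t}.
$$
\item {\rm Drift.} Let $\rho_0=\beta r$, where $r\in L^\infty$ and $(1+|x|^2)r\in L^1$. Then
$$
\Bigl|\frac1\Gamma\int x\,\omega(t)\,dx+\beta te_1\Bigr|\le C\beta^{1/5}e^{C_0\beta t},\qquad
\int|x+\beta te_1|^2\omega(t)\,dx\le Ce^{C_0\beta t},
$$
$$
\|\rho(t)\|_1\le C\beta^{2/5}e^{C_0\beta t},\qquad\|\rho(t)\|_2\le C\beta^{3/5}e^{C_0\beta t}.
$$
\item {\rm Shape.} If in addition $\omega_0$ is radial and nonincreasing, then
$$
\|q(t)-\omega_0(\cdot+\beta te_1)\|_1\le C\mu(\beta)^{1/2}e^{C_0\beta t},
$$
where
$$
\mu(\beta):=\inf_{R\ge1}\Bigl(\beta R^5+e^{-R}+\int_{|x|\ge R}|x|^2\omega_0\,dx\Bigr)\to0\quad\mbox{as }\beta\to0 .
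$$
\end{enumerate}
\end{Thm}

\begin{Rem}
When $\rho_0=\beta r$, the errors in (1) and (2) are bounded by positive powers of $\beta$ for $t\le c\beta^{-1}|\log\beta|$, where $c>0$ is an absolute constant. The eddy thus keeps an amplitude of order one during an unbounded number of dispersion times, in contrast with (\ref{lindecay}). The same time is reached in (3) for Gaussian vortices and circular patches, for which $\mu(\beta)=O(\beta|\log\beta|^5)$.

Nothing is assumed in (1) and (2) about the internal dynamics of the eddy. It may be unstable, form filaments, or consist of several vortices which merge. When $\rho_0=0$ one also has $\int x_2\,\omega(t)=\|\rho(t)\|_2^2/(2\beta)\ge0$, see (\ref{deflection}). This is the poleward deflection of cyclones.
\end{Rem}

For a dense class of radial profiles, the logarithmic gain can be replaced by a power.

\begin{Def}\label{regular}
A regular eddy is a function $\bar q=(1-\Delta)\bar\varphi$, where $\bar\varphi\in H^2\cap C^2$ is positive and radial, with $\p_r\bar\varphi<0$ for $r>0$, and where
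$$
\bar q=F(\bar\varphi),\qquad F\in C^2([0,\bar\varphi(0)]),\quad F(0)=0,\quad F'>0,\quad\theta:=F'(0)<1 .
$$
\end{Def}

\begin{Thm}[Regular eddies]\label{algebraic}
Let $\bar q$ be a regular eddy and let $0<\alpha<1/3$. There are $C,\beta_0>0$ with the following property. Assume that
$$
\beta\le\beta_0,\qquad C|\log\beta|\le R\le\beta^{-\alpha},\qquad q_0\in L^1\cap L^\infty,\qquad\|q_0-\bar q\|_2\le\beta R^2 .
$$
Then for each $t\in[0,R/\beta]$ there is $X(t)\in\R^2$ such that
$$
\bigl\|q(t)-\bar q\bigl(\cdot+\beta te_1-X(t)\bigr)\bigr\|_2\le C\beta R^2,\qquad|X(t)|\le C\beta R^4 .
$$
\end{Thm}

\begin{Rem}
For $R=\beta^{-\alpha}$ the eddy lives until the time $\beta^{-1-\alpha}$ and travels a distance $\beta^{-\alpha}$. The error on its shape is $O(\beta^{1-2\alpha})$, and the error on its position is $O(\beta^{1-3\alpha})$ times that distance.

Regular eddies are dense in $L^1\cap L^2$ among radial nonincreasing monopoles. Indeed let $g\in C_c^\infty$ be nonzero, radial and nonincreasing, and let $\bar\varphi:=(1-\theta-\Delta)^{-1}g$ with $0<\theta<1$. Then $\p_r\bar\varphi<0$ for $r>0$, and $\Delta\bar\varphi(0)<0$. As $g$ and $\bar\varphi$ are smooth functions of $|x|^2$, it follows that $g$ is a smooth nondecreasing function of $\bar\varphi$, vanishing near $0$. So $\bar q=g+\theta\bar\varphi$ is a regular eddy, and it tends to $g$ as $\theta\to0$.
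\end{Rem}

The last theorem goes back to the Saint-Venant system. The data need not be in geostrophic balance.

\begin{Thm}[The Saint-Venant system]\label{saintvenant}
Let $(h^0,v^0)\in C_c^\infty(\R^2)$, let $Q^0:=\curl v^0-b_0h^0$, and let $S>0$.
\begin{enumerate}
\item For $\e$ small enough, (\ref{SVe}) has a smooth solution on $[0,S]$ with data $(h^0,v^0)$. If $Q$ solves (\ref{QG0}) with datum $Q^0$, then as $\e\to0$
$$
Q^\e\to Q\ \mbox{ in }C([0,S];L^2),\qquad(h,v)\to(b_0\psi,\nabla^\perp\psi)\ \mbox{ in }L^1([0,S];L^\infty_{loc}).
$$
\item Let $\omega_0$ be a monopole. There are $c,C>0$ such that if $A\ge C$, $Q^0=A\omega_0$ and $\e$ is small enough, then for each $s\in[0,c\log A]$ there is a rearrangement $\tilde\omega(s)$ of $\omega_0$ with
$$
\Bigl\|\frac{Q^\e(s)}A-\tilde\omega(s)\Bigr\|_2\le A^{-1/2},\qquad
\Bigl|\frac1\Gamma\int z\,\tilde\omega(s)\,dz+c_Rse_1\Bigr|\le A^{-1/6},
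$$
and $\int|z+c_Rse_1|^2\tilde\omega(s)\,dz\le Ce^{Cs}$.
\item Let $\bar q$ be a regular eddy and $0<\alpha<1/3$. There is $C>0$ such that if $A\ge C$, $\|Q^0-A\bar q(b_0\cdot)\|_2\le1$ and $\e$ is small enough, then for each $s\in[0,A^\alpha]$ there is $Z(s)\in\R^2$ with
$$
\Bigl\|\frac{Q^\e(s)}A-\bar q\bigl(b_0(\cdot-Z(s))\bigr)\Bigr\|_2\le CA^{2\alpha-1},\qquad|Z(s)+c_Rse_1|\le CA^{4\alpha-1}.
$$
\end{enumerate}
\end{Thm}

\begin{Rem}
One may take $v^0=0$ in (2): any localized depression of the surface, multiplied by a large constant, turns into a persistent eddy. The same is true of elevations, by the symmetry of (\ref{QG}). In the variables of (\ref{SV}) the eddy has zonal velocity
$$
\bar u_1(0)-\frac{b'(0)}{b(0)^2}
$$
at leading order, so it is held in place precisely when the current equals $b'/b^2$ at its latitude. These solutions have $L^2$ norm at least of order $A/\e$, whereas the nonlinear theorem of \cite{CGPS} concerns data bounded in $L^2$.

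Let us also state the limits of these results. In Theorem \ref{saintvenant}, the smallness of $\e$ depends on the data, hence on $A$. We reach arbitrarily many dispersion times, but not times $\mathsf t$ of order one. We do not claim that the life spans in Theorems \ref{general} and \ref{algebraic} are optimal.
\end{Rem}

\subsection{Some related studies}
The linear theory of \cite{CGPS} was extended to more general currents in \cite{GPS}. For the nonlinear betaplane equation with infinite Rossby radius, small solutions are known to disperse \cite{EW,PW}, and large forced waves on the torus are stable for long times \cite{FFM}.

For the Euler equation, without $\beta$ effect, the stability of vortices is a classical subject. We borrow from it the use of the moment of inertia \cite{MP,WP,CL}, which is also the basis of confinement results for vorticities of one sign \cite{ISG}, and Arnold's energy-Casimir method \cite{Ar,GS}. See \cite{CW} for a recent result on concentrated vortices, and \cite{LQZ} for quasi-geostrophic dipoles. These arguments use the conservation of the sign or of the distribution function of $q$. Both are lost in (\ref{QG}), and a perturbative use of them stops at $t\sim1/\beta$.

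The regime studied here has been much investigated by physicists. McWilliams and Flierl \cite{MF} observed numerically that nonlinearity inhibits dispersion, and noted that the center of mass of $\varphi$ moves at the long wave speed. That identity holds for dispersing solutions too, so by itself it does not locate a vortex. Formal asymptotic theories were developed by Sutyrin and Flierl \cite{SF} and, on longer times, by Reznik, Grimshaw and Benilov \cite{RGB}. The latter work is the closest to ours, and it already relies on energy and enstrophy balances. We also refer to \cite{Re} for point vortices, to \cite{LD} for simulations, and to \cite{BV} for a statistical approach. We are not aware of an earlier proof of persistence beyond the dispersion time for general monopoles, or for a fixed radial profile.

\subsection{Organization of the paper}
\subsubsection{Conservation laws}
Section \ref{laws} collects some exact identities. In the frame of the long Rossby waves, the moment of inertia of $q$ is conserved. Since $q$ changes sign, this confines $\omega$ only if one can bound $\int|x|^2|\rho|$.

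\subsubsection{Control of the Rossby waves}
That bound is the heart of the paper, and is proved in Section \ref{rossby} together with Theorem \ref{general}. A direct estimate fails because the weight $|x|^2$ varies at a rate of order one along trajectories. We modify $|x|^2|\rho|$ so that it depends only on the transported quantity $\rho+\beta x_2$ wherever $|\rho|\gg\beta|x|$. In that region the new density is constant along trajectories. Elsewhere its gradient carries a factor $\beta$.

\subsubsection{Longer times}
Theorem \ref{algebraic} is proved in Section \ref{longer}. Up to cubic terms, the Casimirs of $q$ vary only through the displacement of the eddy. That displacement is driven by a Reynolds stress, which can be evaluated in an annulus of radius $R$. This lowers the growth rate from $\beta$ to $\beta/R$.

\subsubsection{Dispersion of Poincar\'e waves}
Theorem \ref{saintvenant} is proved in Section \ref{poincare}, by adapting to variable coefficients the method used for the incompressible limit in \cite{Uk,DH}.

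\subsubsection{Two appendixes}
Appendix \ref{coercivity} contains a coercivity lemma, and Appendix \ref{facts} some standard facts on (\ref{QG}).

\section{Conservation laws in the moving frame}\label{laws}

In Sections \ref{laws} to \ref{longer} we replace each function $f(t,x)$ by $f(t,x-\beta te_1)$, without changing notation. With $D_t:=\p_t+(u+\beta e_1)\cdot\nabla$, we have
\begin{equation}\label{moving}
D_tq=-\beta u_2,\qquad D_t\omega=0,\qquad D_t\rho=-\beta u_2 .
\end{equation}
Since $u_2=-\p_1\varphi$ and $q=\varphi-\Delta\varphi$, the first equation also reads $\p_tq+\dv(qu)=\beta\p_1\Delta\varphi$. Moreover
$$
qu=-\frac12\nabla^\perp\bigl(\varphi^2+|\nabla\varphi|^2\bigr)-\sum_k\p_k(u\,\p_k\varphi).
$$
As $\varphi\in H^2$, it follows that for any smooth $a$ with bounded first and second derivatives,
\begin{equation}\label{stress}
\int qu\cdot\nabla a=\int\nabla^2a\,(\nabla\varphi,u).
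\end{equation}
In particular $\int qu=0$, and for $a\in C_c^\infty$
\begin{equation}\label{weak}
\frac d{dt}\int aq=\int\nabla^2a\,(\nabla\varphi,u)-\beta\int\varphi\,\p_1\Delta a .
\end{equation}

\begin{Lem}\label{conservation}
The quantities $\|q\|_2$ and $\langle q,Gq\rangle$ are conserved. If $|x|^2q_0\in L^1$, so are $\int xq$ and $\int|x|^2q$. Finally the decomposition (\ref{split}) satisfies
\begin{equation}\label{deflection}
\|\rho(t)\|_2^2=\|\rho_0\|_2^2+2\beta\int x_2\,\omega(t).
\end{equation}
\end{Lem}

\begin{proof}
We have $\frac d{dt}\|q\|_2^2=-2\beta\int qu_2=0$, and $\langle\p_tq,\varphi\rangle=0$ because $u\cdot\nabla\varphi=0$. For $a=x_j$ or $a=|x|^2$, both integrands on the right-hand side of (\ref{weak}) vanish. These functions are reached by truncation, since $(1+|x|^2)q$, $|\nabla\varphi|^2$ and $\varphi$ are integrable. Using $\int qu_2=0$ once more,
$$
\frac d{dt}\|\rho\|_2^2=-2\beta\int\rho u_2=2\beta\int\omega u_2=2\beta\frac d{dt}\int x_2\,\omega ,
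$$
which gives (\ref{deflection}).
\end{proof}

Balances of the type (\ref{deflection}) are familiar in the physical literature \cite{Re,RGB}. We shall also use the representation $u=K*q$, where the Bessel kernel $K$ satisfies
\begin{equation}\label{kernel}
|K(x)|\le C|x|^{-1}e^{-3|x|/4},\qquad\|K*f\|_2\le\|f\|_2 .
\end{equation}

\section{Study of the Rossby waves}\label{rossby}

In Paragraphs \ref{L2} and \ref{weighted} all constants $C$ are absolute.

\subsection{An estimate in $L^2$}\label{L2}

\begin{Prop}\label{propL2}
For all $L\ge1$ and $t\ge0$,
$$
\|\rho(t)\|_2^2\le C\Bigl(\|\rho_0\|_2^2+\beta\int(L+|x_2|)\,\omega_0+\frac{\|q_0\|_2^2}L\Bigr)e^{C\beta t}.
$$
\end{Prop}

\begin{proof}
Let $f(x):=(L^2+x_2^2)^{1/2}$ and $M(t):=\int f\omega(t)$. By (\ref{deflection}),
\begin{equation}\label{rhoM}
\|\rho\|_2^2\le\|\rho_0\|_2^2+2\beta M .
\end{equation}
In order to use the cancellation (\ref{stress}), we add to $M$ the moment of that part of $\rho$ which is large compared with $\beta f$. Define
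$$
\sigma:=\frac{|\rho|}{|\rho|+4\beta f},\qquad g(f,\rho):=f\rho\,\sigma,\qquad J:=M+\int g(f,\rho)\,dx .
$$
The function $g$ is $C^1$, with
$$
|g|\le\frac{\rho^2}{4\beta},\qquad\p_fg=\rho\sigma^2,\qquad\p_\rho g=f\sigma(2-\sigma).
$$
Setting $m:=|\rho|(1-\sigma)=4\beta f\sigma$, we have
$$
m\le\min(|\rho|,4\beta f),\qquad|\rho-\p_fg|\le2m,\qquad\beta|\p_\rho g|\le m .
$$
By (\ref{moving}),
$$
J'=\int(\omega+\p_fg)\,u\cdot\nabla f-\beta\int u_2\,\p_\rho g\le\int qu\cdot\nabla f+3\int m|u| .
$$
As $|\nabla^2f|\le1/L$, the first term on the right is at most $\|q_0\|_2^2/L$, by (\ref{stress}). For the second one we use (\ref{kernel}) and $f(x+y)\le(1+|y|)f(x)$:
$$
\int m|u|\le\int|\rho|\,|K*\rho|+4\beta\int f\,(|K|*\omega)\le\|\rho\|_2^2+C\beta M .
$$
Now let $H:=\beta J+\|\rho_0\|_2^2$. The bound on $g$ and (\ref{rhoM}) give
$$
H\ge\beta M-\frac14\|\rho\|_2^2+\|\rho_0\|_2^2\ge\frac12\beta M+\frac34\|\rho_0\|_2^2\ge\frac14\|\rho\|_2^2 .
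$$
Therefore $H'\le C\beta(H+\|q_0\|_2^2/L)$. Since $H(0)\le\beta M(0)+2\|\rho_0\|_2^2$, Gronwall's lemma ends the proof.
\end{proof}

\subsection{A weighted estimate}\label{weighted}
We now assume that $|x|^2\rho_0\in L^1$. Let $\omega^*$ be the radial nonincreasing rearrangement of $\omega_0$, and let
$$
I(t):=\int|x|^2\bigl(\omega(t)-\omega^*\bigr)\ge0
$$
be the excess of inertia. By (\ref{moving}), the function
$$
\zeta:=x_2+\rho/\beta
$$
satisfies $D_t\zeta=0$. When $\rho_0=0$, it is the initial latitude of the particle. Given $R\ge1$ we set
$$
\lambda:=\max(16R,|\zeta|),\qquad\ell:=\max(\lambda,|x|),\qquad P(t):=\int\ell^2|\rho|\,dx ,
$$
and we note that
\begin{equation}\label{ell}
\max\Bigl(R,|x|,\frac{|\rho|}{2\beta}\Bigr)\le\ell\le16R+|x|+\frac{|\rho|}\beta .
\end{equation}
In particular $P$ is locally bounded in time (see Appendix \ref{facts}).

\begin{Prop}\label{propweighted}
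For all $R\ge1$ and $t\ge0$, one has $P(t)+I(t)\le C\Lambda e^{C\beta t}$, where
$$
\Lambda:=P(0)+I(0)+\beta R^5+\Gamma e^{-R}+\int_{|x|\ge R}|x|^2\omega^* .
$$
\end{Prop}

The proof uses a modification of the density $\ell^2|\rho|$. Let $\Theta(y)$ be equal to $0$ for $y\le1/4$, to $4y-1$ for $1/4\le y\le1/2$, and to $1$ for $y\ge1/2$. We regard $\lambda$, $\ell$ and $\rho=\beta(\zeta-x_2)$ as functions of the independent variables $(x,\zeta)$, and we define
$$
n(x,\zeta):=\beta\,\ell^2\,\bigl|\zeta-\Theta(|x|/\lambda)\,x_2\bigr| .
$$

\begin{Lem}\label{density}
The function $n$ is locally Lipschitz, and
\begin{gather}
n\le3\ell^2|\rho|+C\beta R^3\un_{|x|\le8R},\qquad\ell^2|\rho|\le3n+C\beta R^3\un_{|x|\le8R},\label{n1}\\
|\nabla_xn|\le48\beta|x|^2\un_{|x|\ge4R},\qquad|\p_{x_1}n|\le n+C\beta R^2\un_{|x|\le8R}.\label{n2}
\end{gather}
At points where $n$ is not differentiable, (\ref{n2}) holds for the local Lipschitz constants.
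\end{Lem}

\begin{proof}
We fix $\zeta$, hence $\lambda$, and distinguish two regions.

$\bullet$ If $|x|\ge\lambda/2$, then $n=\ell^2|\rho|$ and $\ell\le2|x|$. By (\ref{ell}),
$$
|\nabla_xn|\le2\ell|\rho|+\beta\ell^2\le5\beta\ell^2\le20\beta|x|^2,\qquad|\p_{x_1}n|\le2\ell|\rho|\le n .
$$

$\bullet$ If $|x|\le\lambda/2$, then $\ell=\lambda$. For $|x|<\lambda/4$, and in particular for $|x|<4R$, $n$ does not depend on $x$. For $\lambda/4\le|x|\le\lambda/2$, the gradient of $\Theta(|x|/\lambda)x_2$ is at most $3$, so that $|\nabla_xn|\le3\beta\lambda^2\le48\beta|x|^2$. This proves the first bound of (\ref{n2}).

To get the other bounds in this region, suppose first that $\lambda=|\zeta|$. Then both $n$ and $\ell^2|\rho|$ lie between $\beta\lambda^3/2$ and $3\beta\lambda^3/2$, and $3\beta\lambda^2\le n$. Otherwise $\lambda=16R$. Then $|x|\le8R$, both $n$ and $\ell^2|\rho|$ are at most $C\beta R^3$, and $3\beta\lambda^2\le C\beta R^2$.
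\end{proof}

\begin{proof}[Proof of Proposition \ref{propweighted}]
Let $N(t):=\int n(x,\zeta(t,x))\,dx$. By (\ref{n1}),
\begin{equation}\label{NP}
N\le3P+C\beta R^5,\qquad P\le3N+C\beta R^5 .
\end{equation}
Along a trajectory of $u+\beta e_1$ the value of $\zeta$ is constant. We integrate (\ref{n2}) along trajectories and then over all particles. As the flow preserves the measure, we find
\begin{equation}\label{Nineq}
N(t)\le N(0)+C\beta\int_0^t\Bigl(\int_{|x|\ge4R}|x|^2|u|\,dx+N+\beta R^4\Bigr)dt' .
\end{equation}
Next, (\ref{kernel}) implies that
$$
\int_{|x|\ge4R}|x|^2|K(x-y)|\,dx\le C|y|^2\un_{|y|\ge2R}+Ce^{-R}.
$$
Indeed the left-hand side is always at most $C(1+|y|^2)$, while for $|y|<2R$ one has $|x-y|\ge\max(2R,|x|/2)$ on the domain of integration. Since $|u|\le|K|*(\omega+|\rho|)$, we deduce that
\begin{equation}\label{far}
\int_{|x|\ge4R}|x|^2|u|\le C\Bigl(\int_{|x|\ge2R}|x|^2\omega+\Gamma e^{-R}+P\Bigr).
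\end{equation}
The weight $\min(|x|^2,R^2)$ is radial and nondecreasing, so its integral against $\omega$ is at least its integral against $\omega^*$. Hence
\begin{equation}\label{tail}
\frac34\int_{|x|\ge2R}|x|^2\omega\le\int(|x|^2-R^2)_+\,\omega\le I+\int_{|x|\ge R}|x|^2\omega^* .
\end{equation}
Finally the conservation of $\int|x|^2(\omega+\rho)$ gives
\begin{equation}\label{IP}
I(t)\le I(0)+P(0)+P(t).
\end{equation}
Gathering (\ref{NP})--(\ref{IP}), we obtain
$$
N(t)\le C\Lambda+C\beta\int_0^t(N+\Lambda)\,dt' .
$$
The result follows from Gronwall's lemma, (\ref{NP}) and (\ref{IP}).
\end{proof}

\subsection{Proof of Theorem \ref{general}}
$\bullet$ The first estimate of (1) is Proposition \ref{propL2} with $L=\beta^{-1/2}$. The second one follows from the conservation of energy, since
$$
\langle\omega_0,G\omega_0\rangle-2\|\omega_0\|_2\|\rho_0\|_2\le\langle q_0,Gq_0\rangle=\langle\omega+\rho,\varphi\rangle\le\Gamma\sup\varphi+\|\rho\|_2\|q_0\|_2 .
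$$

$\bullet$ If $\rho_0=\beta r$, then $P(0)\le C\beta R^2$ by (\ref{ell}). We choose $R=\beta^{-1/5}$, so that $\Lambda\le C$ and $P+I\le Ce^{C_0\beta t}$. By (\ref{ell}) again,
$$
\|\rho\|_1\le\frac P{R^2},\qquad\int|x||\rho|\le\frac PR,\qquad\|\rho\|_2^2\le2\beta\int\ell|\rho|\le\frac{2\beta P}R .
$$
Moreover $\int x\,\omega=\beta\int xr-\int x\rho$ by Lemma \ref{conservation}. Going back to the fixed frame, we obtain (2).

$\bullet$ If $\omega_0=\omega^*$, then $I(0)=0$. Optimizing in $R$ gives $\|\rho\|_1+I\le C\mu(\beta)e^{C_0\beta t}$. Result (3) then follows from the classical inequality
\begin{equation}\label{bathtub}
\|\omega-\omega^*\|_1^2\le4\pi\|\omega^*\|_\infty\,I ,
\end{equation}
whose proof we recall. For $0<k<\|\omega^*\|_\infty$, let $r_k$ be the radius of the disc $\{\omega^*>k\}$, and let $E_k$ be its symmetric difference with $\{\omega>k\}$. The set $E_k$ has the same area $m_k$ inside and outside the disc. Therefore
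$$
I=\int dk\int_{E_k}\bigl||x|^2-r_k^2\bigr|\,dx\ge\frac1\pi\int m_k^2\,dk,\qquad\|\omega-\omega^*\|_1=2\int m_k\,dk ,
$$
and (\ref{bathtub}) follows from the Cauchy-Schwarz inequality. Theorem \ref{general} is proved. \qed

\section{Regular eddies on longer times}\label{longer}

\subsection{The energy-Casimir functional}
Let $\bar q$ be a regular eddy, and set $\bar q_X:=\bar q(\cdot-X)$ and $\Gamma:=\int\bar q$. We have $\Delta\bar\varphi=(1-F(\bar\varphi)/\bar\varphi)\bar\varphi$, and the coefficient tends to $1-\theta>0$ at infinity. By comparison and elliptic regularity, there is $\kappa>0$ such that
\begin{equation}\label{decay}
\bar q+\bar\varphi+|\nabla\bar\varphi|\le Ce^{-\kappa|x|}.
\end{equation}
We extend $F$ to a $C^2$ function on $\R$, with $F''$ bounded and $F'$ between two positive constants. We define
$$
\gamma(y):=\int_0^yF^{-1},\qquad\mathcal A(q):=\int\gamma(q)-\frac12\langle q,Gq\rangle .
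$$
As $\gamma'(\bar q)=G\bar q$ and $\gamma''$ is bounded,
\begin{equation}\label{critical}
|\mathcal A(q)-\mathcal A(\bar q)|\le C\|q-\bar q\|_2^2 .
\end{equation}
Let $\mathcal C$ be the set of functions $c\in C^2(\R)$ such that $c(0)=c'(0)=0$ and $|c''(y)|\le C\min(1,|y|)$ for some $C$. The function $c_0(y):=\gamma(y)-y^2/(2\theta)$ belongs to $\mathcal C$, and by Lemma \ref{conservation}
\begin{equation}\label{Ac0}
\mathcal A(q)-\int c_0(q)\quad\mbox{is conserved.}
\end{equation}
The following lemma is proved in Appendix \ref{coercivity}.

\begin{Lem}\label{coercive}
There are $c_1,\dots,c_k\in\mathcal C$ and $d_0,C>0$ such that if $q\in L^2$ and $d:=\inf_X\|q-\bar q_X\|_2\le d_0$, then
$$
d^2\le C\bigl(\mathcal A(q)-\mathcal A(\bar q)\bigr)+C^2\sum_{j=1}^k\Bigl(\int c_j(q)-\int c_j(\bar q)\Bigr)^2 .
$$
\end{Lem}

\subsection{Proof of Theorem \ref{algebraic} assuming Lemma \ref{coercive}}
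Suppose that $8\kappa^{-1}|\log\beta|\le R\le\beta^{-\alpha}$, and let
$$
\delta:=\beta R^2,\qquad d(t):=\min_{|X|\le R/2}\|q(t)-\bar q_X\|_2 .
$$
The function $d$ is continuous and $d(0)\le\delta$. Let $X(t)$ be any minimizer, and $w:=q-\bar q_{X}$. Given $M\ge2$, let $T\le R/\beta$ be the largest time such that $d\le M\delta$ on $[0,T]$. We shall show that $d\le C\delta$ on $[0,T]$ when $\beta\le\beta_0(M)$. Here and below, $C$ is independent of $M$, while $C_M$ may depend on it.

Let $\chi\in C_c^\infty$ be radial and equal to $1$ on the unit disc, and let $a_j(x):=x_j\chi(x/R)$. Then
\begin{equation}\label{aj}
\|a_j\|_2\le CR^2,\quad\|\nabla a_j\|_\infty\le C,\quad\|\nabla^2a_j\|_\infty+\|\nabla^3a_j\|_2\le\frac CR ,
\end{equation}
and $a_j=x_j$ outside the region $\Omega:=\{|x|\ge R\}$. By (\ref{decay}) and the lower bound on $R$, the contributions of $\bar q_X$ and $G\bar q_X$ on $\Omega$ are $O(\beta)$ in all the norms used below. Using (\ref{kernel}) and Young's inequality, we get for $2\le p<\infty$
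\begin{equation}\label{exterior}
\|q\|_{L^2(\Omega)}+\|\varphi\|_{H^1(\Omega)}+\|u\|_{L^p(\Omega)}\le C_p(d+\beta).
\end{equation}

$\bullet$ {\it The displacement.} By (\ref{weak}), (\ref{aj}) and (\ref{exterior}),
$$
\Bigl|\frac d{dt}\int a_jq\Bigr|\le\frac CR(d+\beta)^2 .
$$
On the other hand $\int a_jq=\Gamma X_j+O(\beta+R^2d)$, and $\int a_jq_0=O(R^2\delta)$. Since $t\le R/\beta$, we find
\begin{equation}\label{X}
|X(t)|\le CR^2\bigl(\delta+d(t)\bigr)+\frac CR\int_0^td^2 .
\end{equation}
In particular $|X|\le C_M\beta R^4\le R/4$ for small $\beta$, because $\beta R^3\le\beta^{1-3\alpha}$. If $X'\in\R^2$ satisfies $\|q-\bar q_{X'}\|_2\le d$, then $\|\bar q_X-\bar q_{X'}\|_2\le2M\delta$, which forces $|X-X'|\le1$ for small $\beta$. Hence $d(t)$ is the distance from $q(t)$ to the set of all translates of $\bar q$.

$\bullet$ {\it The Casimirs.} Let us prove that for each $c\in\mathcal C$, and $\beta$ small enough,
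\begin{equation}\label{casimir}
\Bigl|\int c(q(t))-\int c(q_0)\Bigr|\le C\mathcal E(t),\qquad\mathcal E(t):=\delta^2+\delta\,d(t)+\frac\beta R\int_0^td^2 .
\end{equation}
We introduce $\tilde q:=q+\beta a_2$, which is the absolute potential vorticity outside $\Omega$. Then
$$
D_t\tilde q=\beta\bigl((u+\beta e_1)\cdot\nabla a_2-u_2\bigr),\qquad\mbox{so that}\qquad|D_t\tilde q|\le C\beta(|u|+\beta)\un_\Omega .
$$
Fix $\nu\in\,]0,1[$ such that $(1-2\alpha)(1-\nu)>\alpha$, which is possible as $\alpha<1/3$. We have $|c'(y)|\le C\min(y^2,|y|^{2-\nu})$ and $\|\tilde q\|_{L^2(\Omega)}\le C_M\delta$. H\"older's inequality and (\ref{exterior}) with $p=2/\nu$ give
$$
\Bigl|\frac d{dt}\int c(\tilde q)\Bigr|\le C_M\beta\bigl(\delta^{3-\nu}+\beta\delta^2\bigr).
$$
The variation of $\int c(\tilde q)$ on $[0,T]$ is thus at most $C_M\delta^2(R\delta^{1-\nu}+\beta R)$. By the choice of $\nu$, this is less than $\delta^2$ for small $\beta$.

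It remains to compare $c(\tilde q)$ with $c(q)$. Since $c''$ is bounded,
$$
\Bigl|\int c(\tilde q)-\int c(q)-\beta\int a_2\,c'(\bar q_X)\Bigr|\le C\beta\|a_2\|_2\bigl(\|w\|_2+\beta\|a_2\|_2\bigr)\le C\delta(d+\delta).
$$
The function $c'(\bar q)$ is radial, so $\int a_2\,c'(\bar q_X)=X_2\int c'(\bar q)+O(\beta)$. By (\ref{X}) we have $\beta|X|\le C\mathcal E$. Hence $|\int c(\tilde q)-\int c(q)|\le C\mathcal E(t)$ at time $t$. At time $0$, the same computation with $X$ replaced by $0$ gives the bound $C\delta^2$. This proves (\ref{casimir}).

$\bullet$ {\it Conclusion.} By (\ref{critical}), (\ref{Ac0}) and (\ref{casimir}), we have $\mathcal A(q(t))-\mathcal A(\bar q)\le C\mathcal E(t)$. As $\mathcal E\le C_M\delta^2\le\delta$, we also have
$$
\Bigl|\int c_j(q(t))-\int c_j(\bar q)\Bigr|\le C\|q_0-\bar q\|_2+C\mathcal E(t)\le C\delta .
$$
Lemma \ref{coercive} yields $d^2\le C\mathcal E$. Absorbing the term $\delta d$, we obtain
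$$
d(t)^2\le C\delta^2+\frac{C\beta}R\int_0^td^2 .
$$
Since $T\le R/\beta$, Gronwall's lemma gives $d\le C_1\delta$ on $[0,T]$, with $C_1\ge1$ independent of $M$. The choice $M=2C_1$ shows that $T=R/\beta$, and then (\ref{X}) gives $|X|\le C\beta R^4$. Theorem \ref{algebraic} is proved. \qed

\section{Study of the Poincar\'e waves}\label{poincare}

This section is devoted to Theorem \ref{saintvenant}. We write $U=(h,v)$ and
$$
L_mU:=(\dv v,\ mv^\perp+\nabla h)\quad\mbox{for }m\in\R,\qquad L^\e:=L_{b(\e z_2)} .
$$
Given $M$ large, let $S_\e\le S$ be the largest time up to which the local smooth solution of (\ref{SVe}) satisfies $\|U\|_{H^3}\le M$. We always take $\e$ small depending on $M$. The speed of propagation in the $z_2$ direction is then at most $2/\e$, so $U$ is supported in $|\e z_2|\le1+2S$. We may therefore assume that $b$ and $\bar u_1$ are bounded with all their derivatives. On $[0,S_\e]$ we have
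\begin{equation}\label{fast}
\|\e\p_sU+L^\e U\|_2\le C_M\e .
\end{equation}

\subsection{Dispersion}

\begin{Prop}\label{dispersion}
For fixed $M$, one has $\displaystyle\int_0^{S_\e}\|L^\e U\|_\infty\,ds\to0$ as $\e\to0$.
\end{Prop}

\begin{proof}
Let $\Pi$ be a smooth Fourier multiplier with values in $[0,1]$, compactly supported in $\R^2\setminus\{0\}$, and equal to $1$ for $1/N\le|\xi|\le N$. Then
\begin{equation}\label{bernstein}
\|(1-\Pi)f\|_\infty\le CN^{-1}\|f\|_{H^2}.
\end{equation}
The symbol of $L_m$ is skew-Hermitian, with eigenvalues $0$ and $\pm i(m^2+|\xi|^2)^{1/2}$. The Hessian of this square root has the nonzero eigenvalue $(m^2+|\xi|^2)^{-1/2}$. By stationary phase, the norm of $\Pi^2L_m^2e^{-\tau L_m}$ from $L^1$ to $L^\infty$ is at most $C_N(1+|\tau|)^{-1/2}$, uniformly for $|m|\le\|b\|_\infty$. The $TT^*$ argument and Young's inequality give
\begin{equation}\label{strichartz}
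\|\Pi L_me^{-\tau L_m}f\|_{L^6_\tau(L^\infty)}\le C_N\|f\|_2 .
\end{equation}

We now freeze the coefficient in strips. Let $\chi\in C_c^\infty(]-2,2[)$ be equal to $1$ on $[-1,1]$, and for each integer $j$ set
$$
U_j:=\chi(\e^{1/2}z_2-j)\,U,\qquad m_j:=b(\e^{1/2}j).
$$
In the variable $\tau=s/\e$, estimate (\ref{fast}) gives
$$
\p_\tau U_j+L_{m_j}U_j=F_j,\qquad\Bigl(\sum_j\|F_j\|_2^2\Bigr)^{1/2}\le C_M\e^{1/2}.
$$
Let $\mathcal J\subset[0,S_\e/\e]$ be an interval of length at most $\e^{-1/2}$. By Duhamel's formula, (\ref{strichartz}) and Minkowski's inequality,
$$
\Bigl\|\sup_j\|\Pi L_{m_j}U_j\|_\infty\Bigr\|_{L^6(\mathcal J)}\le\Bigl(\sum_j\|\Pi L_{m_j}U_j\|^2_{L^6(\mathcal J;L^\infty)}\Bigr)^{1/2}\le C_{M,N}.
$$
The $L^1(\mathcal J)$ norm of the same function is therefore at most $C_{M,N}\e^{-5/12}$. Moreover
$$
\|L^\e U\|_\infty\le\sup_j\|L_{m_j}U_j\|_\infty+C_M\e^{1/2}.
$$
Summing over $O(\e^{-1/2})$ intervals and using (\ref{bernstein}), we get
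$$
\int_0^{S_\e}\|L^\e U\|_\infty\,ds\le C_{M,N}\,\e^{1/12}+\frac{C_M}N ,
$$
with constants depending also on $S$. We let $\e\to0$, then $N\to\infty$.
\end{proof}

\subsection{Uniform a priori estimates}
In this paragraph the constants $C$ depend on $S$ and on the data, but not on $M$. The total velocity $V:=v+We_1$ satisfies
\begin{gather*}
\p_s(1+\e h)+\dv\bigl((1+\e h)V\bigr)=0,\\
\p_sV+V\cdot\nabla V+\e^{-1}(bV^\perp+\nabla h)=\e^{-1}bWe_2 .
\end{gather*}
The forcing depends only on $z_2$, so it is a gradient. Hence $Q^\e+B$ is transported by $V$:
\begin{equation}\label{transport}
\p_sQ^\e+V\cdot\nabla Q^\e+B'v_2=0,\qquad(1+\e h)Q^\e=\curl v-\e Bh .
\end{equation}
Note that $\e B=b(\e z_2)+O(\e^2)$, $B'=b'(\e z_2)+O(\e^2)$ and $B''=O(\e)$. The energy identity
$$
\frac d{ds}\int\bigl((1+\e h)|v|^2+h^2\bigr)=-2\int(1+\e h)W'v_1v_2
$$
gives $\|U\|_2\le C$. Let
$$
Y:=\|\nabla h\|_\infty+\|\dv v\|_\infty+\|\curl v\|_\infty .
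$$
By interpolation, $\|U\|_\infty\le C\|U\|_2^{1/2}Y^{1/2}$. On the other hand, (\ref{transport}) and the definition of $L^\e$ give $Y\le C(\|L^\e U\|_\infty+\|Q^\e\|_\infty+\|U\|_\infty)$. It follows that
$$
Y+\|U\|_\infty\le C\bigl(1+\|L^\e U\|_\infty+\|Q^\e\|_\infty\bigr).
$$
By (\ref{transport}) we also have $\|Q^\e(s)\|_\infty\le C+C\int_0^s\|U\|_\infty$. For small $\e$, the integral in Proposition \ref{dispersion} is less than $1$. Gronwall's lemma then yields $\|Q^\e\|_\infty\le C$, and so $\int_0^{S_\e}Y\le C$.

To estimate $U$ in $H^3$ we symmetrize the system as in \cite{CGPS}. With $1+\e h=(1+\e\sigma/2)^2$, it reads
\begin{gather*}
\p_s\sigma+V\cdot\nabla\sigma+\Bigl(\frac1\e+\frac\sigma2\Bigr)\dv v=0,\\
\p_sv+V\cdot\nabla v+\Bigl(\frac1\e+\frac\sigma2\Bigr)\nabla\sigma+\frac{b(\e z_2)}\e v^\perp+W'v_2e_1=0 .
\end{gather*}
For small $\e$, the norms of $\sigma$ and $h$ used here agree within a factor $2$. The singular terms are skew-symmetric, and the derivatives of positive order of $b(\e z_2)/\e$ are bounded. The usual commutator estimates and the logarithmic inequality of \cite{BKM} therefore give, for $E:=e+\|(\sigma,v)\|_{H^3}$,
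$$
E'\le C\bigl(1+\|\nabla(\sigma,v)\|_\infty\bigr)E\le C(1+Y)\,E\log E .
$$
Thus $\|U\|_{H^3}\le C$ on $[0,S_\e]$. Choosing $M$ larger than this constant, we conclude that $S_\e=S$ for small $\e$.

\subsection{Passing to the limit}
By (\ref{transport}), $Q^\e$ is bounded in $L^\infty([0,S];H^2)$ and $\p_sQ^\e$ in $L^\infty([0,S];H^1)$. Along a subsequence, $Q^\e$ converges locally uniformly to some $Q\in L^\infty([0,S];H^2)$, and $\|L^\e U(s)\|_\infty\to0$ for almost every $s$. For such $s$, any weak limit $(h,v)$ of $U(s)$ in $H^3$ satisfies
$$
b_0v^\perp+\nabla h=0,\qquad\curl v-b_0h=Q(s).
$$
It is therefore equal to $(b_0\psi,\nabla^\perp\psi)$, where $(\Delta-b_0^2)\psi=Q(s)$. By compactness of the Sobolev embedding and dominated convergence, $U\to(b_0\psi,\nabla^\perp\psi)$ in $L^1([0,S];L^\infty_{loc})$. As $W\to0$ and $B'\to b_1$ locally uniformly, $Q$ solves (\ref{QG0}) with datum $Q^0$. By uniqueness the whole family converges.

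It remains to check that no enstrophy is lost at infinity. By (\ref{transport}) and (\ref{fast}),
\begin{align*}
\frac d{ds}\int(1+\e h)(Q^\e)^2&=-2\int B'v_2(\curl v-bh)+O(\e)\\
&=-2\int B'\bigl(v_1\dv v+h(\p_1h-bv_2)\bigr)+O(\e)\\
&=2\e\frac d{ds}\int B'hv_1+O(\e),
\end{align*}
where we integrated by parts and used $B''=O(\e)$. Hence $\|Q^\e(s)\|_2\to\|Q^0\|_2=\|Q(s)\|_2$ uniformly in $s$. Since $Q\in C([0,S];L^2)$, the convergence holds in that space. This proves (1).

Results (2) and (3) follow from (1) and the scaling (\ref{scaling}), in which $\beta t=b_1s/b_0$. For (2) we apply Theorem \ref{general}(2) with $r=0$ to the monopole $\omega_0(\cdot/b_0)$, and we choose $c$ so that $e^{C_0\beta t}\le A^{1/60}$ for $s\le c\log A$. For (3) we apply Theorem \ref{algebraic} with $R=b_1A^\alpha/b_0$ and with an exponent in $]\alpha,1/3[$. Theorem \ref{saintvenant} is proved. \qed

\appendix

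\section{A coercivity lemma}\label{coercivity}

We prove Lemma \ref{coercive}. Related estimates for the Euler equation can be found in \cite{GS}. Let
$$
V:=\gamma''(\bar q)=1/F'(\bar\varphi),\qquad\mathcal Q(v):=\int Vv^2-\langle v,Gv\rangle .
$$

$\bullet$ We first show that $\mathcal Q(v)>0$ if $v\ne0$ has zero mean on circles centered at $0$ and is orthogonal to $\p_1\bar q$ and $\p_2\bar q$. The form $\mathcal Q$ is diagonal in angular modes. On the mode $m\ge1$, $G$ acts as
$$
G_m=\bigl(1-\p_r^2-r^{-1}\p_r+m^2r^{-2}\bigr)^{-1},
$$
which has a positive symmetric kernel with respect to $r\,dr$. Differentiating $G\bar q=\bar\varphi$, we see that $p:=-\p_r\bar q>0$ satisfies $G_1p=Vp$. The inequality
$$
2f(r)f(r')\le f(r)^2\frac{p(r')}{p(r)}+f(r')^2\frac{p(r)}{p(r')}
$$
then gives $\int fG_1f\,r\,dr\le\int Vf^2\,r\,dr$. Equality holds only if $f$ is a multiple of $p$, which the orthogonality conditions exclude. For $m\ge2$ the kernel of $G_m$ is strictly smaller than that of $G_1$, by the maximum principle. The claim follows.

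$\bullet$ Choose $\vartheta_j\in C_c^\infty(]0,\bar q(0)[)$, $j\ge1$, such that the functions $\vartheta_j(\bar q)$ are dense among radial functions of $L^2$. This is possible because $\bar q$ is strictly decreasing. Let $c_j(y):=\int_0^y\vartheta_j$, which belongs to $\mathcal C$.

If the lemma is false, there are functions $q_n$ at distance $d_n\in\,]0,1/n]$ from the translates of $\bar q$, such that
$$
d_n^2>n\bigl(\mathcal A(q_n)-\mathcal A(\bar q)\bigr)+n^2\sum_{j=1}^n\Bigl(\int c_j(q_n)-\int c_j(\bar q)\Bigr)^2 .
$$
For large $n$ the distance is attained. After a translation we can thus write $q_n=\bar q+d_nv_n$, with $\|v_n\|_2=1$ and $v_n$ orthogonal to $\p_1\bar q$ and $\p_2\bar q$. In view of (\ref{critical}),
\begin{equation}\label{contra}
\mathcal A(q_n)-\mathcal A(\bar q)\le\frac{d_n^2}n,\qquad\int c_j(q_n)-\int c_j(\bar q)=o(d_n)\quad\mbox{for each }j .
\end{equation}
Up to extraction, $v_n\rightharpoonup v$ in $L^2$. The second relation gives $\langle v,\vartheta_j(\bar q)\rangle=0$ for all $j$. By the first step, either $v=0$ or $\mathcal Q(v)>0$.

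Let $g_n$ be the restriction of $v_n$ to the set $\{|v_n|>d_n^{-1/2}\}$, and write $v_n=v+f_n+g_n$. We have $\|g_n\|_1\le d_n^{1/2}$, so that $\|Gg_n\|_2\to0$, $g_n\rightharpoonup0$ and $f_n\rightharpoonup0$. As $v+f_n$ and $g_n$ have disjoint supports,
\begin{equation}\label{norms}
1=\|v\|_2^2+\|f_n\|_2^2+\|g_n\|_2^2+o(1).
\end{equation}
The function $\gamma''$ is Lipschitz and bounded from below by a positive constant. Taylor's formula gives
$$
\frac2{d_n^2}\bigl(\mathcal A(q_n)-\mathcal A(\bar q)\bigr)\ge\mathcal Q(v)+\mathcal Q(f_n)+(\inf\gamma'')\|g_n\|_2^2+o(1).
$$
Since $V\to1/\theta>1$ at infinity, there are a disc $D$ and $c>0$ such that $V\ge c$ on $D$ and $V\ge1+c$ outside $D$. The operator $\un_DG$ is compact and $G$ has norm $1$. Hence $\langle f_n,Gf_n\rangle\le\|f_n\|^2_{L^2(\R^2\setminus D)}+o(1)$, and
$$
\mathcal Q(f_n)\ge c\|f_n\|_2^2+o(1).
$$
The first relation of (\ref{contra}) now forces $v=0$, $f_n\to0$ and $g_n\to0$ in $L^2$. This contradicts (\ref{norms}). \qed

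\section{Some well-known facts on the quasi-geostrophic equation}\label{facts}

By (\ref{kernel}), the operator $q\mapsto u$ is bounded on every $L^p$. Solutions of (\ref{QG}) therefore satisfy $\|q(t)\|_p\le e^{C\beta t}\|q_0\|_p$ for $1\le p\le\infty$. With these bounds, the theory of Yudovich \cite{Yu} applies as for the Euler equation (see \cite{GH} for smooth solutions). For $q_0\in L^1\cap L^\infty$ there is a global solution, which is continuous in time with values in $L^p$ for $p<\infty$. Its velocity is bounded and log-Lipschitz, locally uniformly in time, and the equation holds along the trajectories of the associated measure preserving flow.

Uniqueness holds in $L^\infty_{loc}(\R^+;L^2\cap L^\infty)$. Indeed the difference $\phi$ of the functions $\varphi$ of two solutions satisfies
$$
\frac d{dt}\|\phi\|_{H^1}^2\le2\int|\nabla u|\,|\nabla\phi|^2,
$$
and $\|\nabla u\|_p\le Cp$ for $2\le p<\infty$, so that Yudovich's argument applies.

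Finally, second moments remain finite. The weight $w_k:=\min(1+|x|^2,k)$ satisfies $|\nabla w_k|\le w_k$ and $w_k(x+y)\le2(1+|y|^2)w_k(x)$. Hence
$$
\frac d{dt}\int w_k|q|\le\bigl(\|u\|_\infty+C\beta\bigr)\int w_k|q| ,
$$
and one can let $k\to\infty$ after applying Gronwall's lemma. The same argument applies to $\omega$, and therefore to $\rho$.

\end{document}
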